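# A Short Proof of the Order Reduction Theorem for $\mathcal R_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main results of Carlson's paper [4] on pure patterns of resemblance of order two: the Order Reduction Theorem and the Second Recurrence Theorem for $\le_2$. Both are proved in the generality of [4].

Throughout, $\rho$ is additively indecomposable and $\alpha$ is an epsilon number with $\rho<\alpha<\theta_1^\rho$. In [3], the $\alpha$th $\le_1$-component of $\mathcal R_2^\rho$ is divided into intervals $J_\xi$. All notation is recalled below.

The *Order Reduction Theorem* states that shrinking the small $\le_1$-components of $\overline J_\xi$ to points produces an initial segment of $\mathcal R_2^\alpha$. The proof in [4] is an induction with a separate argument for each clause of the definition, and it uses the theory of incompressible coverings. We check instead that the shrunken structure obeys the recursion defining $\mathcal R_2^\alpha$. Each clause of that recursion says that a finite set recurs below an ordinal, so one transfer lemma serves for all of them. Incompressible coverings are replaced by one test set per component and Dickson's lemma.

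The *Second Recurrence Theorem for $\le_2$* says where the initial segment ends. We deduce it from a description with a single formula. Except for the last interval, the segment belonging to $J_{\zeta+\omega^\eta}$ ends at the $\eta$th ordinal that is both a successor multiple of $\alpha$ and the top of a component. The induction does not distinguish successor from limit $\eta$. It needs neither the First Recurrence Theorem for $\le_2$ nor the comparison of intervals in Lemmas 4.1 and 4.2 of [4].

The structures, which are instances of those in [2], and both theorems are Carlson's. So are the maps $\iota_\xi$ and $\varphi_\xi$ and the formulas for moving coverings along them (Definition 3.1 and Lemma 3.2 of [4]). Test sets are a weak form of the incompressible sets of [3]. The contradictions in Section 4 adapt ideas from Lemmas 3.2, 4.1 and 4.3 and Theorem 4.4 of [4]. No result of [4] is assumed. Carlson and Wilken [5] and Wilken [7] analyze $\mathcal R_2$ by a different method, based on ordinal notation systems, which we do not use.

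Section 1 collects the definitions and what we need from [3].

Section 2 constructs test sets.

Section 3 proves the Order Reduction Theorem.

Section 4 proves the Second Recurrence Theorem for $\le_2$.

## 1. Preliminaries

As in [3] and [4], the base theory is $\mathsf{KP}\omega$ (see [1]), so the bounds $\theta_1$ and $\theta_2$ below may be $\infty$.

Assume $\sigma$ is additively indecomposable. Every ordinal is uniquely $s+\varepsilon$ with $s$ a multiple of $\sigma$ and $\varepsilon<\sigma$. We call $\varepsilon$ its *$\sigma$-remainder*. A set is *$\sigma$-closed* if it contains $s$ whenever it contains $s+\varepsilon$.

Consider initial segments of $ORD$ carrying two reflexive relations $\le_1,\le_2$ contained in $\le$. A *$\sigma$-covering* is a strictly increasing map $h$ from a $\sigma$-closed subset of one such structure into another (usually the same one) such that

- $h(s)$ is a multiple of $\sigma$ and $h(s+\varepsilon)=h(s)+\varepsilon$, for $s$ and $\varepsilon$ as above;
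- $x\le_k y$ implies $h(x)\le_k h(y)$, for $k=1,2$.

Coverings have $\sigma$-closed range. They can be composed, and restricted to $\sigma$-closed subsets. Inequalities involving sets are meant elementwise.

**Definition 1.1.** Assume $X<Y$ are finite and $\sigma$-closed, and $M\subseteq Y$. We say $Y$ **recurs at $c$ over $X$ with marks $M$** if, for every $c'<c$, some $\sigma$-covering $h$ of $X\cup Y$ fixes $X$ pointwise and satisfies $c'<h[Y]<c$ and $h(y)\le_1c$ for all $y\in M$. We omit $X$ or $M$ when it is empty.

A family of nonempty finite $\sigma$-closed sets is **uniform** if their sizes are bounded and only finitely many $\sigma$-remainders occur in them. It is **cofinal in $a$** if it consists of subsets of $a$ and has a member above each $a'<a$.

For $a<b$, consider the following conditions, in which $X$ ranges over the finite $\sigma$-closed subsets of $a$.

- **(C)** Each finite $\sigma$-closed $Y\subseteq[a,b)$ recurs at $a$ over $X$.
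- **(↓)** Each finite $\sigma$-closed $Y\subseteq[a,b)$ recurs at $a$ over $X$ with marks $\{y\in Y: y\le_1b\}$.
- **(↑)** Each uniform family of sets above $X$ that is cofinal in $a$ has a member which recurs at $b$ over $X$.

The relations $\le_1^\sigma,\le_2^\sigma$ of $\mathcal R_2^\sigma$ are given by the following recursion.

> **(R)** For $a<b$: $\;a\le_1b$ iff $a$ is a limit multiple of $\sigma$ and (C) holds; $\;a\le_2b$ iff $a$ is a limit multiple of $\sigma$ and (↓) and (↑) hold.

This is Definition 2.10 of [3], in the form provided by Lemmas 3.1–3.5 there. In that definition (↑) reads: if $X<Y\subseteq a$ and $Y$ recurs at $a$ over $X$, then $Y$ recurs at $b$ over $X$. The two forms are equivalent because, as $Y$ ranges over a uniform family, $X\cup Y$ takes only finitely many isomorphism types.

By induction on $b$, deciding $\le_1$ before $\le_2$, *any structure on an initial segment of $ORD$ that satisfies (R) is a restriction of $\mathcal R_2^\sigma$.*

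The following elementary facts about $\mathcal R_2^\sigma$ are in Lemmas 3.6–3.8 of [3].

- **(B1)** Both relations are partial orders, and $\le_2$ is contained in $\le_1$. If $a\le b\le c$ and $a\le_1c$, then $a\le_1b$. If $a\le b\le_1c$ and $a\le_2c$, then $a\le_2b$.
- **(B2)** The class $\{b: a\le_kb\}$ contains its limit points.
- **(B3)** If $a<_2b$, then $b$ is a limit multiple of $\sigma$ and $a$ is a limit of ordinals $c<_1a$.

Let $\kappa^\sigma_\beta$ $(\beta<\theta_1^\sigma)$ enumerate the $\le_1^\sigma$-minimal ordinals. The *components* $I^\sigma_\beta=\{y:\kappa^\sigma_\beta\le_1^\sigma y\}$ are intervals that partition $ORD$. A bounded component has a largest element, $I^\sigma_0=\{0\}$, and $\beta\mapsto\kappa_\beta^\sigma$ is continuous.

From now on an omitted superscript is $\rho$. We write $\kappa$ for $\kappa_\alpha$ and call the multiples of $\kappa$ **bases**. We use three further results of [3], in the forms quoted in [4].

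- **(P1)** (Lemma 5.8.) The ordinal $\kappa$ is additively indecomposable. Since $\kappa>\rho$, every nonzero base is therefore a limit multiple of $\rho$.
- **(P2)** (Theorem 8.1, the Recurrence Theorem for Small Intervals.) Assume $\mu$ is a base and $0<\chi<\kappa$. Then $\mu+\chi\le_ky$ iff $y=\mu+\chi'$ for some $\chi'<\kappa$ with $\chi\le_k\chi'$. Moreover, no $x\le\mu$ satisfies $x\le_2\mu+\chi$.
- **(P3)** (Corollary 7.3.) If $I^\sigma_\beta$ is unbounded, then $\beta$ is an epsilon number greater than $\sigma$.

The sets $\mu+I_\gamma$, with $\mu$ a base and $\gamma<\alpha$, will be called **pieces**. They partition $ORD$, and a base is alone in its piece. By (P2), the least element of a piece is $\le_1$ all its elements, and an ordinal that is not a base is $\le_1$ only elements of its own piece.

Let $\nu_\xi$ $(\xi<\theta_2)$ enumerate the $\le_2$-minimal bases in $I_\alpha$. (This agrees with [3], by parts 4, 9 and 10 of Lemma 8.6 there.) If $\xi+1<\theta_2$, put $J_\xi=[\nu_\xi,\nu_{\xi+1})$ and $\overline J_\xi=[\nu_\xi,\nu_{\xi+1}]$. If $\xi+1=\theta_2$, put $J_\xi=\overline J_\xi=\{y\in I_\alpha:\nu_\xi\le y\}$. These intervals are unions of pieces.

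The next lemma is also background from [3]. We include its short proof.

**Lemma 1.2.** *Assume $\xi<\theta_2$ and $\nu=\nu_\xi$.*

1. *If $\nu\le y\in I_\alpha$, then $\nu\le_1y$, and no $x<\nu$ satisfies $x\le_2y$.*
2. *Assume $X\subseteq\nu$ and $Y\subseteq\overline J_\xi$ are $\rho$-closed. A $\rho$-covering $h$ of $Y$ with $X<h[Y]\subseteq\kappa\cup I_\alpha$ remains a $\rho$-covering when extended by the identity on $X$.*
3. *For $y\in J_\xi$, $\;\nu\le_2y$ iff $y$ is a base.*
4. *If $\xi$ is a limit, then $\nu=\sup_{\xi'<\xi}\nu_{\xi'}$. Otherwise $\nu$ is a successor multiple of $\kappa$, and $\nu<_2y$ holds for no $y$.*
5. *If $\xi+1<\theta_2$, then (↑) holds for $\nu<\nu_{\xi+1}$.*

**Proof.** By (P2), coverings into $(0,\kappa)$ can be translated by any base. So a set that recurs at $\kappa$ recurs at every nonzero base. This applies to each finite $\rho$-closed subset of $[\kappa,y)$ when $y\in I_\alpha$.

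For part 1, use induction on $y$, the case $y=\nu$ being trivial. Let $X\subseteq\nu$ and $Y\subseteq[\nu,y)$ be as in (C). We have just seen that $Y$ recurs at $\nu$. A relation $x\le_ky'$ between $X$ and $Y$ has $k=1$ by the induction hypothesis, and it persists when $y'$ is moved into $(x,\nu)$. So $Y$ recurs at $\nu$ over $X$, and $\nu\le_1y$. Now $x\le_2y$ with $x<\nu$ would give $x\le_2\nu$, contrary to minimality.

For part 2, a relation $x\le_ky$ between $X$ and $Y$ has $k=1$ and gives $x\le_1\nu$. By part 1, $x\le_1h(y)$.

For part 3, one direction is in (P2). Conversely, if $y\in J_\xi$ is a base, then the least $x\le_2y$ is a $\le_2$-minimal base. It lies in $J_\xi$ by part 1, so it is $\nu$.

For part 4, a supremum of earlier $\nu_{\xi'}$ is a base and is $\le_2$-minimal by part 1. We have $\nu_0=\kappa$. Also $\nu_{\zeta+1}$ is not a limit of bases, since otherwise $\nu_\zeta\le_2\nu_{\zeta+1}$ by part 3 and (B2). Finally, if $\nu<_2y$ then $\nu$ is a limit of bases by (B3) and (P2).

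For part 5, suppose $Y\subseteq\nu$ recurs at $\nu$ over $X$. Then $Y$ recurs at $\kappa$, through a covering into $[\kappa,\nu)$ if $\nu>\kappa$. Hence it recurs at $\nu_{\xi+1}$. A relation $x\le_ky$ between $X$ and $Y$ gives $x\le_k\nu$ by (B2), so $k=1$ and $x\le_1\nu_{\xi+1}$. Thus $Y$ recurs at $\nu_{\xi+1}$ over $X$. $\square$

## 2. Test Sets

This section gives two ways of obtaining coverings that do not lower remainders.

**Lemma 2.1.** *Assume $m$ is the largest element of a component of $\mathcal R_2^\sigma$. There is a finite $\sigma$-closed $T\subseteq[0,m]$ containing $0$ and $m$ such that $h(m)\ge m$ for every $\sigma$-covering $h$ of $T$.*

We call $T$ a **test set** for $m$.

**Proof.** Use induction on $m$, taking $T=\{0\}$ for $m=0$. Assume $m>0$, and let $u$ be the least element of its component.

**Case 1.** $u$ is not a limit multiple of $\sigma$.

Then $m=u$. Let $s$ be the largest multiple of $\sigma$ below $m$, and let $m'$ be the top of the component of $s$. Thus $s\le m'<m\le s+\sigma$. Let $T$ consist of $m$ and a test set for $m'$. For a covering $h$ of $T$, the inequality $h(m')\ge m'$ gives $h(s)\ge s$. If $m=s+\varepsilon$ with $\varepsilon<\sigma$, then $h(m)=h(s)+\varepsilon\ge m$. If $m=s+\sigma$, then $h(m)$ is a multiple of $\sigma$ above $s$, so again $h(m)\ge m$.

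**Case 2.** $u$ is a limit multiple of $\sigma$.

Condition (C) fails for $u<m+1$, and nothing below $u$ is related to anything in $[u,m]$. So there are a finite $\sigma$-closed $Y\subseteq[u,m]$ and $m'<u$ such that $Y$ has no covering into $(m',u)$. We may increase $m'$ to the top of its component.

Let $T$ be the $\sigma$-closure of the union of $Y$, $\{m\}$ and a test set for $m'$. If a covering $h$ of $T$ had $h(m)<m$, then $m'\le h(m')<h[Y]<m$. Since $u\le_1m$, the part of $h[Y]$ in $[u,m)$ could then be moved into $(m',u)$ over the rest. This contradicts the choice of $m'$. $\square$

For $\gamma<\alpha$, let $m_\gamma=\max I_\gamma$ and let $T_\gamma$ be a test set for $m_\gamma$ in $\mathcal R_2^\rho$.

**Lemma 2.2.** *Assume $\mu$ is a base and $h$ is a $\rho$-covering of $\mu+T_\gamma$ such that $h(\mu)$ is a base. Then $h(\mu+m_\gamma)\ge h(\mu)+m_\gamma$.*

**Proof.** Otherwise the equation $h(\mu+\chi)=h(\mu)+f(\chi)$ defines a map $f:T_\gamma\to m_\gamma$. It is a $\rho$-covering by (P2), contrary to the choice of $T_\gamma$. $\square$

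**Lemma 2.3.** *In $\mathcal R_2^\rho$, assume $X$ is finite and $\rho$-closed, and $\mathcal Y$ is a uniform family of sets above $X$ that is cofinal in a limit ordinal $c$. Then some $Y\in\mathcal Y$ recurs at $c$ over $X$ by means of coverings that decrease no $\kappa$-remainder.*

**Proof.** Otherwise each $Y\in\mathcal Y$ has a bound $c'<c$ above which no such covering sends it. Choose $Y_0,Y_1,\dots$ in $\mathcal Y$, each above the bounds of the earlier ones. Passing to a subsequence, we may assume the sets $X\cup Y_i$ are all isomorphic.

Every infinite sequence of ordinals has a nondecreasing subsequence. Apply this to one coordinate after another, as in Dickson's lemma [6]. We obtain $i<j$ such that the $\kappa$-remainders of $Y_i$, listed in the order of its elements, are coordinatewise at most those of $Y_j$. The isomorphism of $X\cup Y_i$ onto $X\cup Y_j$ contradicts the choice of the bound for $Y_i$. $\square$

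## 3. The Order Reduction Theorem

**Definition 3.1.** Assume $\xi<\theta_2$. For $\gamma<\alpha$ and $\chi\in I_\gamma$, put
$$\iota_\xi(\alpha\delta+\gamma)=\nu_\xi+\kappa\delta+\kappa_\gamma,\qquad \varphi_\xi(\nu_\xi+\kappa\delta+\chi)=\alpha\delta+\gamma .$$
The domain of $\varphi_\xi$ is $\overline J_\xi$, and the domain of $\iota_\xi$ is $D_\xi=\varphi_\xi[\overline J_\xi]$. Let $\mathcal D_\xi$ be $D_\xi$ with the relations
$$a\preceq_kb\iff a=b,\ \text{ or }\ 0<a<b\text{ and }\iota_\xi(a)\le_k\iota_\xi(b).$$

Thus $\varphi_\xi$ numbers the pieces of $\overline J_\xi$ and $\iota_\xi$ lists their least elements. The initial segment $D_\xi$ has a largest element if it is bounded. The map $\iota_\xi$ matches the multiples of $\alpha$ in $D_\xi$ with the bases in $\overline J_\xi$. Above $0$, it matches limit multiples with limit multiples and successor multiples with successor multiples.

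We drop the subscript $\xi$, and use primes for the objects belonging to a second index $\xi'$. A set is **fully closed** if it is both $\rho$-closed and $\kappa$-closed. If $Z\subseteq\overline J$ is fully closed, then $\varphi[Z]$ is $\alpha$-closed.

By (P2), $a\prec_kb$ implies that $a$ is a nonzero multiple of $\alpha$. Also, if $\mu$ is a base and $\nu<\mu\le y\in\overline J$, then
$$\mu\le_ky\iff\varphi(\mu)\preceq_k\varphi(y).\tag{$*$}$$
For $k=1$, this holds because $\mu\le\iota\varphi(y)\le_1y$. For $k=2$, either side forces $y$ to be a base, and then $y=\iota\varphi(y)$.

**Lemma 3.2.** *Assume $\xi,\xi'<\theta_2$.*

1. *Assume $Z\subseteq\overline J$ is fully closed, $\nu\in Z$, and $g$ is an $\alpha$-covering of $\varphi[Z]$ from $\mathcal D$ into $\mathcal D'$ with $g(0)=0$. For $\mu+\chi\in Z$ with $\mu$ a base and $\chi<\kappa$, put*
$$\hat g(\mu+\chi)=\iota'g\varphi(\mu)+\chi .$$
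*Then $\varphi'\hat g=g\varphi$. If $\hat g$ maps $Z\cap J$ into $J'$, it is a $\rho$-covering.*

2. *Assume $W\subseteq D$ is $\alpha$-closed, $0\in W$, and $h$ is a $\rho$-covering of a set $Z\subseteq\overline J$. Suppose that for each $w=s+\gamma\in W$, with $s$ a multiple of $\alpha$ and $\gamma<\alpha$:*
   - *(a) $\iota(s)\in Z$ and $h\iota(s)$ is a base;*
   - *(b) $h\iota(s)+\kappa_\gamma\le h(z)$ for some $z\in Z$ with $\varphi(z)=w$;*
   - *(c) $h\iota(s)+\kappa_\gamma\in\overline J'$.*

   *Then $\check h(w)=\varphi'(h\iota(s)+\kappa_\gamma)$ defines an $\alpha$-covering of $W$ from $\mathcal D$ into $\mathcal D'$.*

**Proof.** Both maps are increasing and respect the required arithmetic, and $\varphi'\hat g=g\varphi$ is immediate. It remains to check the relations.

**(Part 1)** Assume $x<_ky$ in $Z$. If $x$ is not a base, then $\hat g(x)\le_k\hat g(y)$ by (P2). If $x$ is a base above $\nu$, apply $(*)$ in $\overline J$ and then in $\overline J'$. If $x=\nu$, then $\hat g(x)=\nu'$, and the case $k=1$ follows from Lemma 1.2(1). For $k=2$, $y$ is a base in $J$, so $\hat g(y)$ is a base in $J'$ and Lemma 1.2(3) applies.

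**(Part 2)** Assume $a\prec_kw$ in $W$, and take $z$ for $w$ as in (b). Then $a$ is a nonzero multiple of $\alpha$, so $\check h(a)>0$ and $\iota'\check h(a)=h\iota(a)$. By $(*)$ we have $\iota(a)\le_kz$, so $h\iota(a)\le_kh(z)$. Also $h\iota(a)<\iota'\check h(w)\le h(z)$. If $k=2$, then $z$ is a base and the last inequality is an equality. In both cases $h\iota(a)\le_k\iota'\check h(w)$, that is, $\check h(a)\preceq_k\check h(w)$ in $\mathcal D'$. $\square$

For a finite $\alpha$-closed $W\subseteq D$, define
$$W^*=\bigcup_{s+\gamma\in W}\bigl(\iota(s)+T_\gamma\bigr),$$
with $s$ and $\gamma$ as above. This set is finite and fully closed. If $W\subseteq[a,b)$, where $b\in D$ and $a$ is a multiple of $\alpha$, then $W^*\subseteq[\iota(a),\iota(b))$. By Lemma 2.2, *a $\rho$-covering of $W^*$ that takes bases to bases satisfies (a) and (b)*, with $z=\iota(s)+m_\gamma$.

**Lemma 3.3.** *Assume $0<c\in D$. Recurrence at $c$ refers to $\mathcal D$, and recurrence at $\iota(c)$ refers to $\mathcal R_2^\rho$.*

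1. *Assume $X<Y$ are finite and fully closed, $\nu\in X$, $Y\subseteq J$, and $M\subseteq Y$ consists of bases. If $\varphi[Y]$ recurs at $c$ over $\varphi[X\cap J]$ with marks $\varphi[M]$, then $Y$ recurs at $\iota(c)$ over $X$ with marks $M$.*

2. *Assume $V<W$ are finite $\alpha$-closed subsets of $\varphi[J]$, $0\in V$, and $N\subseteq W$ consists of multiples of $\alpha$. If $W^*$ recurs at $\iota(c)$ over $V^*$ with marks $\iota[N]$, then $W$ recurs at $c$ over $V$ with marks $N$.*

**Proof.** We may assume $Y$ and $W$ are nonempty.

**(Part 1)** Since $\varphi[Y]$ contains a multiple of $\alpha$ and recurs at $c$, the ordinal $c$ is a limit multiple of $\alpha$. So $\iota(c)=\sup_{c'<c}\iota(c')$. Given $c'<c$, let $g$ witness the recurrence of $\varphi[Y]$ above $c'$. Then $\hat g$ fixes $X\cap J$ and maps $Y$ into $(\iota(c'),\iota(c))\subseteq J$, so it is a $\rho$-covering. For $\mu\in M$ we have $\hat g(\mu)=\iota g\varphi(\mu)\le_1\iota(c)$. Extend $\hat g$ to $X\cap\nu$ by Lemma 1.2(2).

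**(Part 2)** Given $c'<c$, let $h$ witness the recurrence of $W^*$ above $\iota(c')$. It fixes $\nu$ and has range in $J$, so it takes bases to bases by Lemma 1.2(3). Hence (a) and (b) hold for $V\cup W$, and (c) follows from (b). The covering $\check h$ fixes $V$. For $w\in W$ we have $\iota(c')<\iota\check h(w)<\iota(c)$. For $w\in N$ we have $\iota\check h(w)=h\iota(w)\le_1\iota(c)$. $\square$

**Theorem 3.4 (Order Reduction Theorem).** *Assume $\xi<\theta_2$. For all $a,b$ in the domain of $\iota_\xi$ with $1\le a<b$, and for $k=1,2$,*
$$a\le^\alpha_kb\iff\iota_\xi(a)\le_k^\rho\iota_\xi(b).$$

**Proof.** It is enough to show that $\mathcal D$ satisfies (R) with $\sigma=\alpha$. Let $a<b$ be in $D$.

If $a\prec_kb$, then $\iota(a)$ is a base in $J$ above $\nu$, and $\{\iota(a)\}$ recurs at $\iota(a)$ over $\{\nu\}$. By Lemma 1.2(3), $\iota(a)$ is then a limit of bases. So we may assume that $a$ is a limit multiple of $\alpha$. It remains to show that each of (C), (↓) and (↑) holds for $a<b$ in $\mathcal D$ iff it holds for $\iota(a)<\iota(b)$ in $\mathcal R_2^\rho$.

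In verifying these conditions we may enlarge the given sets. In $\mathcal D$, we put $0$ into the fixed set. In $\mathcal R_2^\rho$, we put $\nu$ into the fixed set and add bases to make all sets fully closed. Since $\iota(a)$ is a limit of bases, this keeps each set on its side of $\iota(a)$ and keeps a uniform cofinal family uniform and cofinal. We discard the members of a family that are not above the enlarged fixed set.

**Conditions (C) and (↓).** Suppose one of them holds in $\mathcal D$, and let $X\subseteq\iota(a)$ and $Y\subseteq[\iota(a),\iota(b))$ be given. Then $\varphi[X\cap J]\subseteq a$ and $\varphi[Y]\subseteq[a,b)$. An element $y\in Y$ with $y\le_1\iota(b)$ is a base, because $\iota(b)$ lies in a later piece, and it satisfies $\varphi(y)\preceq_1b$. So Lemma 3.3(1), with $c=a$, gives the same condition in $\mathcal R_2^\rho$.

Conversely, let $V\subseteq a$ and $W\subseteq[a,b)$ be given. Then $V^*\subseteq\iota(a)$ and $W^*\subseteq[\iota(a),\iota(b))$. An element $w\in W$ with $w\preceq_1b$ is a multiple of $\alpha$ and satisfies $\iota(w)\le_1\iota(b)$. So Lemma 3.3(2) applies.

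**Condition (↑).** Suppose it holds in $\mathcal R_2^\rho$. Let $V$ and a uniform family $\mathcal W$ cofinal in $a$ be given. Only finitely many test sets occur in the sets $W^*$ $(W\in\mathcal W)$, so these sets form a uniform family cofinal in $\iota(a)$. One of them recurs at $\iota(b)$ over $V^*$. Apply Lemma 3.3(2) with $c=b$.

Conversely, suppose (↑) holds in $\mathcal D$. Let $X$ and a uniform family $\mathcal Y$ cofinal in $\iota(a)$ be given. Take $Y\in\mathcal Y$ as in Lemma 2.3, and restrict the coverings $h$ provided there to $Z=(X\cap J)\cup Y$. Each $h$ fixes $\nu$ and has range in $J$, so it takes bases to bases. Since it decreases no $\kappa$-remainder, $h(\mu+\chi)\ge h(\mu)+\chi$ whenever $\mu+\chi\in Z$, $\mu$ is a base and $\chi<\kappa$.

Therefore Lemma 3.2(2) applies with $W=\varphi[Z]$. The coverings $\check h$ fix $\varphi[X\cap J]$, and the sets $\check h[\varphi[Y]]$ form a uniform family cofinal in $a$. One of these sets recurs at $b$ over $\varphi[X\cap J]$, and hence so does $\varphi[Y]$. Apply Lemma 3.3(1) with $c=b$. $\square$

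From now on we identify $\mathcal D_\xi$ with the restriction of $\mathcal R_2^\alpha$ to $D_\xi$.

## 4. The Second Recurrence Theorem for $\le_2$

**Definition 4.1.** A **cut** is a successor multiple of $\alpha$ that is the largest element of a component of $\mathcal R_2^\alpha$. Let $e_0,e_1,\dots,e_\eta,\dots$ list the cuts in increasing order. Put $\ell(0)=0$ and $\ell(\zeta+\omega^\eta)=\eta$.

If $\xi$ is a limit, then $\ell(\xi')<\ell(\xi)$ for all sufficiently large $\xi'<\xi$, and every ordinal below $\ell(\xi)$ equals $\ell(\xi')$ for cofinally many $\xi'<\xi$. If $\xi$ is not a limit, then $\ell(\xi)=0$.

**Lemma 4.2.** *Assume $\xi<\theta_2$ and $\eta=\ell(\xi)$.*

1. *$D_\xi$ is a union of components of $\mathcal R_2^\alpha$.*
2. *The cuts $e_{\eta'}$ $(\eta'<\eta)$ exist, and they are exactly the cuts in $\varphi_\xi[J_\xi]$.*
3. *If $\xi+1<\theta_2$, then $\max D_\xi=e_\eta$.*

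**Proof.** Parts 1 and 2 imply part 3. Indeed, if $\xi+1<\theta_2$, then $\max D=\varphi(\nu_{\xi+1})$ is a cut by part 1 and Lemma 1.2(4), and $\varphi[J]$ is the set of ordinals below it.

We use induction on $\xi$. Thus $\max D_{\xi'}=e_{\ell(\xi')}$ for all $\xi'<\xi$. In particular, $e_{\eta'}$ exists for all $\eta'<\eta$.

Claims 1 and 2 below are trivial if $D$ is unbounded. For their proofs, assume $D$ is bounded, and put $t=\max\overline J$ and $d=\varphi(t)=\max D$. We first record why $J$ stops where it does.

- If $\xi+1<\theta_2$, then $\nu\not\le_2t$. By Lemma 1.2(5), it is (↓) that fails for $\nu<t$.
- If $\xi+1=\theta_2$, then $t+1\notin I_\alpha$, so (C) fails for $\nu<t+1$.

By Lemma 1.2(2), the fixed set plays no role in either failure. So there is a finite $\rho$-closed $Y\subseteq J$ such that
$$Y\text{ does not recur at }\nu\text{ with marks }M,\tag{$\dagger$}$$
where $M=\{y\in Y:y\le_1t\}$ in the first case and $M=\emptyset$ in the second. Let $Z$ be the least fully closed set containing $Y\cup\{\nu,t\}$.

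**Claim 1.** Part 1 holds.

Otherwise $a\le_1^\alpha d+1$ for some $a\le d$. By (C), there is an $\alpha$-covering $g$ of $\varphi[Z]$ into $a$ with $g(0)=0$. By Lemma 3.2(1), $\hat g$ is a $\rho$-covering of $Z$ into $[\nu,\iota(a))\subseteq J$.

If $\xi+1<\theta_2$, then $\hat g(t)$ is a base in $J$, so $\nu<_2\hat g(t)$. By (↓), $\hat g[Y]$ recurs at $\nu$ with marks $\hat g[M]$. If $\xi+1=\theta_2$, then $\hat g[Y]\subseteq[\nu,t)$ recurs at $\nu$ because $\nu<_1t$. Both conclusions contradict $(\dagger)$.

**Claim 2.** $e_{\eta'}\in\varphi[J]$ for all $\eta'<\eta$.

Let $\eta'$ be the least counterexample. If $\xi+1<\theta_2$, then $d$ is a cut by Claim 1, so $d=e_{\eta'}$. If $\xi+1=\theta_2$, then $d<e_{\eta'}$.

For cofinally many $\xi'<\xi$ we have $\ell(\xi')=\eta'$, and so $\max D_{\xi'}=e_{\eta'}$. For such $\xi'$, Lemma 3.2(1) turns the identity on $\varphi[Z]$ into a $\rho$-covering of $Z$ that maps $Y$ into $J_{\xi'}$. When $\xi+1<\theta_2$, this covering sends $t$ to $\nu_{\xi'+1}$. As $\nu_{\xi'+1}\le_1\nu$, it sends each element of $M$ to a $\le_1$-predecessor of $\nu$. The ordinals $\nu_{\xi'}$ are cofinal in $\nu$, so $(\dagger)$ is contradicted.

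**Claim 3.** If $e=e_\eta$ exists, then $e\notin\varphi[J]$.

Assume $e\in\varphi[J]$. Then $\nu<_2\iota(e)$, so $\xi$ is a limit by Lemma 1.2(4). Let $T$ be a test set for $e$ in $\mathcal R_2^\alpha$, and put $W=T\setminus\{e\}$.

By (↓), there is a $\rho$-covering $h$ of $W^*$ into $\nu$ such that $y\le_1\iota(e)$ implies $h(y)\le_1\nu$. We may take it so high that $h(\nu)\in J_{\xi'}$ for some $\xi'<\xi$ with $\ell(\xi')<\eta$. Then $e'=\max D_{\xi'}$ is a cut below $e$.

Since $h(\nu)<_1\nu$, the ordinal $h(\nu)$ is a base. Each base $\mu\in W^*$ satisfies $\nu\le_2\mu$, so $h(\nu)\le_2h(\mu)$. Hence $h(\mu)$ is a base by (P2), and $h(\mu)<\nu_{\xi'+1}$ by Lemma 1.2(1). Lemma 3.2(2) now gives an $\alpha$-covering $\check h$ of $W$ into $[0,e')$.

Extend $\check h$ by sending $e$ to $e'$. No $w$ satisfies $w<_2^\alpha e$, by (B3). If $w\in W$ and $w<_1^\alpha e$, then $w$ is a nonzero multiple of $\alpha$ and $\iota(w)\le_1\iota(e)$. So $h\iota(w)\le_1\nu$, and therefore $h\iota(w)\le_1\nu_{\xi'+1}$. By Theorem 3.4, $\check h(w)\le_1^\alpha e'$. The extension is thus an $\alpha$-covering of $T$ that lowers $e$, which is impossible.

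Since $\varphi[J]$ is an initial segment, Claims 2 and 3 give part 2. $\square$

It remains to locate the cuts.

**Lemma 4.3.** *Assume $\lambda$ is $0$ or a limit, and $e_\eta$ exists for all $\eta<\lambda$.*

1. *$\alpha\lambda<\theta_1^\alpha$. The cuts below $\kappa^\alpha_{\alpha\lambda}$ are the $e_\eta$ with $\eta<\lambda$, and their supremum is $\kappa^\alpha_{\alpha\lambda}$.*
2. *If $I^\alpha_{\alpha\lambda}$ has a largest element $m$, then $I^\alpha_{\alpha\lambda+\beta}=\{m+\beta\}$ for $0<\beta<\alpha\omega$, and for $n<\omega$*
$$e_{\lambda+n}=\begin{cases}\max I^\alpha_{\alpha(\lambda+n)}&\text{if $m$ is a successor multiple of $\alpha$,}\\[2pt] \max I^\alpha_{\alpha(\lambda+n+1)}&\text{otherwise.}\end{cases}$$

**Proof.** Divide the components into blocks, with indices in $[\alpha\lambda',\alpha(\lambda'+\omega))$ for $\lambda'$ zero or a limit. If the first component of a block is unbounded, there are no cuts from that point on.

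Suppose instead that the first component has largest element $m$. The interval $(m,m+\alpha\omega)$ contains no limit multiple of $\alpha$, so each of its elements is a component by itself. The cuts in the block are therefore $m+\alpha,\ m+\alpha2,\dots$, preceded by $m$ if $m$ is a successor multiple of $\alpha$. They have order type $\omega$ and are cofinal in the block. Both parts follow by counting the cuts block by block. $\square$

**Theorem 4.4 (Second Recurrence Theorem for $\le_2$).** *Assume $\omega^\eta<\theta_2$, and write $\eta=\lambda+n$ with $n<\omega$ and $\lambda$ zero or a limit. Let $D$ be the domain of $\iota_{\omega^\eta}$. Then $\alpha\lambda<\theta_1^\alpha$. In parts 1 and 2 below, $m=\max I^\alpha_{\alpha\lambda}$ exists.*

1. *Assume $\omega^\eta+1<\theta_2$.*
   - *(a) If $m$ is not a successor multiple of $\alpha$, then $\max D=\max I^\alpha_{\alpha(\eta+1)}=\kappa^\alpha_{\alpha(\eta+1)}$.*
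   - *(b) If it is, then $\max D=\max I^\alpha_{\alpha\eta}$, and this equals $\kappa^\alpha_{\alpha\eta}$ when $n>0$.*
2. *Assume $\omega^\eta+1=\theta_2$ and $\alpha+1<\theta_1$.*
   - *(a) If $m$ is not a successor multiple of $\alpha$, then $\max D=\max I^\alpha_{\alpha\eta+\gamma}$ for some $\gamma<\alpha$.*
   - *(b) If it is, then $\eta$ has the form $\eta'+1$, and $\max D=\max I^\alpha_{\alpha\eta'+\gamma}$ for some $\gamma<\alpha$.*
3. *Assume $\omega^\eta+1=\theta_2$ and $\alpha+1=\theta_1$. Then $\theta_1^\alpha=\eta+1$.*

**Proof.** By Lemma 4.2, $D$ is a union of components and contains every cut with index below $\eta$. By Lemma 4.3(1), $\alpha\lambda<\theta_1^\alpha$. Since $D$ is either $ORD$ or has a largest element, it contains $\kappa^\alpha_{\alpha\lambda}$, and so $I^\alpha_{\alpha\lambda}\subseteq D$. In parts 1 and 2, $D$ is bounded, so $m$ exists and Lemma 4.3(2) applies.

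Part 1 is now the equation $\max D=e_\eta$ of Lemma 4.2(3).

In part 2, $D=\varphi[J]$, so $e_\eta\notin D$. In case (a), $D$ contains $\kappa^\alpha_{\alpha\eta}$, which is $e_{\lambda+(n-1)}$ when $n>0$, and omits $e_\eta=\kappa^\alpha_{\alpha\eta+\alpha}$. In case (b), $e_\lambda=m\in D$ forces $n>0$, say $\eta=\eta'+1$. Then $D$ contains $e_{\eta'}=\max I^\alpha_{\alpha\eta'}$ and omits $e_\eta=\kappa^\alpha_{\alpha\eta'+\alpha}$. In both cases the conclusion follows because $D$ is a union of components.

In part 3, $\varphi[J]=ORD$, so the cuts have order type exactly $\eta$. By Lemma 4.3(2), $I^\alpha_{\alpha\lambda}$ must be unbounded. Hence $\theta_1^\alpha=\alpha\lambda+1$, and $\eta=\lambda$ by Lemma 4.3(1). By (P3), $\alpha\eta$ is an epsilon number greater than $\alpha$. It is not a product of two smaller ordinals, so $\alpha\eta=\eta$. $\square$

## References

1. J. Barwise, *Admissible Sets and Structures*, Springer-Verlag, Berlin, 1975.
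2. T. Carlson, *Patterns of resemblance of order 2*, Annals of Pure and Applied Logic 158 (2009), pp. 90–124.
3. T. Carlson, *Structural Properties of $\mathcal R_2$ Part I*, arXiv:1603.02100.
4. T. Carlson, *Structural Properties of $\mathcal R_2$ Part II*, arXiv:1603.02107.
5. T. Carlson and G. Wilken, *Tracking chains of $\Sigma_2$-elementarity*, Annals of Pure and Applied Logic 163 (2012), pp. 23–67.
6. L. E. Dickson, *Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors*, American Journal of Mathematics 35 (1913), pp. 413–422.
7. G. Wilken, *Pure $\Sigma_2$-elementarity beyond the core*, Annals of Pure and Applied Logic 172 (2021), 103001.
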